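\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{\Large\bf Uniformly fast exact simulation of\\ Wright-Fisher diffusion bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
Allele frequencies known to be $x$ at time $0$ and $z$ at time $T$ follow a Wright-Fisher bridge in between. The existing exact algorithms for the value of the bridge at time $t$ become arbitrarily expensive as $t$ or $T-t$ tends to zero, and under selection their cost is also exponential in $T$. We give exact algorithms whose expected cost is bounded independently of $x$, $z$, $t$ and $T$. For the neutral bridges from $0$ to $0$ of Griffiths, Jenkins and Span\`o the bound is an absolute constant, whatever the mutation rate. For a general neutral bridge with $K$ alleles and total mutation rate $\theta$ it is $O(K^4+K\log\log(3+\theta))$. With genic or diploid selection and $K$ fixed it is polynomial in the strength of selection. The neutral results come from a decomposition of the two-sided genealogy of the bridge, and from bounds on the coalescent transition functions which are sharp up to absolute constants.

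\bigskip
\noindent{\bf Keywords:} Wright-Fisher diffusion bridges, coalescent, exact simulation, selection.

\section{Introduction}
Between two times at which its frequency is known, an allele follows a bridge of the Wright-Fisher diffusion. Such bridges have to be imputed when selection is inferred from time series, and the bridge from $0$ to $0$ describes a mutant from its appearance to its loss. \citet{SGE} studied them and proposed rejection sampling from Bessel bridges. \citet{GJS} showed that the population at a time $t\in(0,T)$ has two coalescent genealogies, one directed to each end of the bridge. Their Theorem 5 turns this into an exact algorithm for neutral $(0,0)$ bridges. Exact algorithms were given by \citet{JS} for positive mutation rates and interior endpoints, with or without selection, by \citet{GHK} for several alleles, and by \citet{EWF} for two alleles with arbitrary rates and endpoints.

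These algorithms have two weaknesses. First, they search through the possible numbers of lineages, which are of order $1/t$ and $1/(T-t)$, and sum an alternating series for each. Even for a single unconditioned lineage count, the cost bound of \citet{JS} is $o(t^{-1-\epsilon})$ as $t\to0$. The software of \citet{EWF} changes by default to a Gaussian approximation when $t\le0.08$. Secondly, selection is treated by rejection of whole neutral paths, and the acceptance probability decays exponentially in $T$. Recently \citet{SJR} found a dual process with explicit rates under genic selection, and used it to sample the unconditioned transition and stationary laws. The general bridge samplers of \citet{BJL} assume uniform ellipticity, which fails here. We know of no earlier cost bound for Wright-Fisher bridges that is uniform at short times or, with selection, at long times.

This paper removes both weaknesses. The following bounds on the expected number of real arithmetic operations hold for all endpoints, including boundary points, and all $0<t<T<\infty$.
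\begin{enumerate}
\item The bridges in Theorem 5 of \citet{GJS} are sampled, with their lineage counts, at cost $O(1)$, uniformly also in the mutation rate. This order is optimal. The number of non-mutant lineages in Kingman's coalescent is sampled at cost $O(1)$ as well (Corollaries \ref{cor:00} and \ref{cor:L}).
\item A neutral bridge with $K$ alleles and total mutation rate $\theta$ is sampled at cost $O(K^4+K\log\log(3+\theta))$ (Theorem \ref{thm:neutral}).
\item For fixed $K$, a bridge with selection is sampled at a cost polynomial in $\theta$, in the selection coefficients, and in $\log^+(1/\theta_{\min})$, where $\theta_{\min}$ is the smallest positive mutation rate (Theorem \ref{thm:sel}).
\end{enumerate}
We do not know whether the $\log\log$ term can be removed, or whether the dependence on selection can be made polylogarithmic. The constants and exponents have not been optimized, and no implementation is reported.

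Section \ref{s:known} collects known results and fixes the model of computation. Section \ref{s:bridges} contains the new results. In Section \ref{s:gen} the two genealogies of a neutral bridge are split into a common part and two remainders. Section \ref{s:bounds} bounds the coalescent transition functions by geometric sequences. In Section \ref{s:neutral} these bounds lead to Bessel proposals for the common part and Poisson proposals for the remainders. Section \ref{s:sel} treats selection. Each theorem is proved by the argument that precedes it, except for Theorem \ref{thm:bounds}, which is proved in the Appendix.

\section{The Wright-Fisher diffusion process}\label{s:known}
The frequencies $x=(x_1,\dots,x_K)$ of $K$ alleles lie in the simplex $x_i\ge0$, $\sum_ix_i=1$. They evolve with generator
\begin{equation}\label{gen}
{\cal L}=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\Big(\frac{\partial^2}{\partial x_i\partial x_j}+\frac{\partial S}{\partial x_j}\frac{\partial}{\partial x_i}\Big)+\frac12\sum_i(\theta_i-\theta x_i)\frac{\partial}{\partial x_i},
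\end{equation}
where $\theta_i\ge0$, $\theta=\sum_i\theta_i$, and $S$ is a polynomial. Selection is genic if $S$ is linear and diploid if $S$ is quadratic. The model of \citet{GJS} is $K=2$, $S=\gamma x_1$. We write ${\cal L}_0$ for the generator when $S=0$, ${\cal D}_{\bm a}$ for the Dirichlet$(\bm a)$ distribution, $a_{(k)}=a(a+1)\cdots(a+k-1)$ and $|\bm b|=\sum_ib_i$.

\subsection{Neutral Wright-Fisher diffusion}
The number $L^\theta(t)$ of non-mutant lineages is a death process started from infinity, with rates $\mu_k=k(k+\theta-1)/2$. Let $q_l^\theta(t)$ be the probability that $L^\theta(t)=l$. The neutral transition function is \citep{EG}
\begin{equation}\label{mix}
\sum_{l\ge0}q^\theta_l(t)\sum_{|\bm b|=l}\binom{l}{\bm b}x^{\bm b}\,{\cal D}_{\bm\theta+\bm b}(dy).
\end{equation}
The series of \citet{G80} and \citet{T84} can be written as
\begin{align}
q^\theta_l(t)&=e^{(\theta-1)^2t/8}\frac{A(\theta+2l,t)}{l!\,\Gamma(\theta+l)},\label{qA}\\
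A(\nu,t)&=\sum_{j\ge0}(-1)^j\frac{(\nu+2j-1)\Gamma(\nu+j-1)}{j!}e^{-(\nu+2j-1)^2t/8},\quad\nu>0,\label{Aseries}
\end{align}
where $(\nu-1)\Gamma(\nu-1)$ means $\Gamma(\nu)$. In particular
\begin{equation}\label{Aq0}
A(\nu,t)=\Gamma(\nu)e^{-(\nu-1)^2t/8}q_0^\nu(t).
\end{equation}
If every $\theta_i>0$, the density of (\ref{mix}) with respect to ${\cal D}_{\bm\theta}$ is
\begin{equation}\label{kernel}
p_t(x,y)=\frac{e^{(\theta-1)^2t/8}}{\Gamma(\theta)}\sum_{\bm b}A(\theta+2|\bm b|,t)\prod_i\frac{(x_iy_i)^{b_i}}{b_i!\,{\theta_i}_{(b_i)}}.
\end{equation}
By (\ref{Aq0}) the series converges uniformly, so $p_t$ is symmetric, positive and continuous on the closed simplex. Throughout, $s=T-t$. For all $x$ and $z$ the bridge value $X^{x,z,[0,T]}(t)$ has law
\begin{equation}\label{bridge}
\frac{p_t(x,y)p_s(y,z)}{p_T(x,z)}\,{\cal D}_{\bm\theta}(dy).
\end{equation}

If $\theta_i=0$, only the terms of (\ref{mix}) with $b_i\ge1$ contribute to the Lebesgue density in the interior. Shifting $b_i$ by one and using (\ref{qA}) shows that this density is the density for $\theta_i=2$, multiplied by $x_i/y_i$ and by an exponential in $t$. These factors cancel in a bridge. This is the $h$-transform identity of \citet[Corollary 2]{GJS}. As in that paper, a bridge with an endpoint on an absorbing face means the limit of bridges with interior endpoints. \emph{In bridges we therefore replace every zero mutation rate by $2$}, and assume $\theta_{\min}=\min_i\theta_i>0$.

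\subsection{Wright-Fisher diffusion with selection}\label{s:gir}
Let $V=e^{-S/2}{\cal L}_0e^{S/2}$, calculated before any zero rate is replaced. It is a polynomial. By Girsanov's theorem the law of the diffusion on $[0,T]$ has density
\[
\exp\Big\{\tfrac12S(X(T))-\tfrac12S(X(0))-\int_0^TV(X(v))\,dv\Big\}
\]
with respect to the neutral law \citep[see][]{JS,GHK}. The bridge with selection is thus the neutral bridge weighted by $\exp\{-\int_0^TV(X(v))dv\}$ and normalized. Adding a constant to $V$ does not change it.

\subsection{Exact generation of random variables}
Cost is counted in the real arithmetic model of \citet{D86}. One unit is charged for an arithmetic operation, a comparison, an integer part, a value of an elementary function or of $\Gamma$, or a uniform random variable. The expected cost of a rejection sampler is the expected cost of one trial divided by the acceptance probability. We use two results.
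\begin{itemize}
\item Gamma, Poisson and binomial variables can be generated at an expected cost bounded uniformly in their parameters \citep[Chapters IX and X]{D86}. So can Bessel variables, whose masses are proportional to $W^b/(b!\,a_{(b)})$, $b\ge0$, with $a>0$ and $W\ge0$ \citep{D02}.
\item If $2p\le1-\epsilon$ with $\epsilon$ known, an event of probability $2p$ can be generated from $O(1/\epsilon)$ independent events of probability $p$ on average, at a proportional cost \citep[Theorem 1]{H16}.
\end{itemize}
Except in Section \ref{s:sel}, $c$, $C$ and the constants in $O(\cdot)$ are positive absolute constants, which may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. The algorithms contain some of these constants as fixed numbers.

\section{Wright-Fisher diffusion bridges}\label{s:bridges}
\subsection{Genealogy of a neutral bridge}\label{s:gen}
Multiplying two copies of (\ref{kernel}) shows that $p_t(x,y)p_s(y,z){\cal D}_{\bm\theta}(dy)$ equals $e^{(\theta-1)^2T/8}/\Gamma(\theta)$ times
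\begin{equation}\label{jk}
\sum_{\bm j,\bm k}\frac{A(\theta+2|\bm j|,t)A(\theta+2|\bm k|,s)}{\Gamma(\theta+|\bm j|+|\bm k|)}\prod_i\frac{x_i^{j_i}z_i^{k_i}\,{\theta_i}_{(j_i+k_i)}}{j_i!\,k_i!\,{\theta_i}_{(j_i)}{\theta_i}_{(k_i)}}\;{\cal D}_{\bm\theta+\bm j+\bm k}(dy).
\end{equation}
This is the mixture used in the earlier algorithms. The vectors $\bm j$ and $\bm k$ count, by type, the non-mutant lineages from $t$ to $0$ and from $t$ to $T$. Apply in each coordinate the Chu-Vandermonde identity
\[
\frac{a_{(j+k)}}{j!\,k!\,a_{(j)}a_{(k)}}=\sum_{b=0}^{\min(j,k)}\frac{1}{(j-b)!\,(k-b)!\,b!\,a_{(b)}}.
\]
Put $\bm P=\bm j-\bm b$, $\bm Q=\bm k-\bm b$, $P=|\bm P|$ and $Q=|\bm Q|$. Then (\ref{jk}) becomes
\begin{equation}\label{bPQ}
\sum_{\bm b}\prod_i\frac{(x_iz_i)^{b_i}}{b_i!\,{\theta_i}_{(b_i)}}\sum_{\bm P,\bm Q}w_{\theta+2|\bm b|}(P,Q)\binom{P}{\bm P}x^{\bm P}\binom{Q}{\bm Q}z^{\bm Q}\,{\cal D}_{\bm\theta+2\bm b+\bm P+\bm Q}(dy),
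\end{equation}
where
\begin{equation}\label{w}
w_\nu(P,Q)=\frac{A(\nu+2P,t)A(\nu+2Q,s)}{P!\,Q!\,\Gamma(\nu+P+Q)}.
\end{equation}
Take $K=2$, $x=(1,0)$, $z=(0,1)$ and $\theta=\nu$. Only $\bm b=\bm0$ then contributes to (\ref{bPQ}) and to $p_T(x,z)$. The Chapman-Kolmogorov equation gives $\sum_{P,Q}w_\nu(P,Q)=A(\nu,T)$ for every $\nu>0$. Using this in (\ref{bPQ}) for general $K$, $x$ and $z$ proves the following decomposition.

\begin{thm}\label{thm:gen}
Draw successively
\begin{enumerate}
\item $\bm b$ with masses proportional to $A(\theta+2|\bm b|,T)\prod_i(x_iz_i)^{b_i}/(b_i!\,{\theta_i}_{(b_i)})$;
\item $(P,Q)$ with masses $w_\nu(P,Q)/A(\nu,T)$, where $\nu=\theta+2|\bm b|$;
\item $\bm P\sim\text{Multinomial}(P,x)$ and $\bm Q\sim\text{Multinomial}(Q,z)$, independently;
\item $Y\sim{\cal D}_{\bm\theta+2\bm b+\bm P+\bm Q}$.
\end{enumerate}
Then $(Y,\bm b+\bm P,\bm b+\bm Q)$ has the joint law of the neutral bridge value $X^{x,z,[0,T]}(t)$ and its lineage counts $\bm j,\bm k$.
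\end{thm}

By (\ref{kernel}), $\bm b$ has the law of the typed count of non-mutant lineages across the whole interval, given the endpoints. Given $\bm b$, the law of $(P,Q)$ does not involve the endpoints. The theorem is an analogue of the decomposition of squared Bessel bridges by \citet{PY}, in which the corresponding counts are Bessel and Poisson variables. Those laws will be our proposals.

\subsection{Bounds for the coalescent transition functions}\label{s:bounds}
For $\lambda\ge-\pi^2/8$ put
\[
\omega=\sqrt{2\lambda},\qquad r(\lambda)=\omega\coth\omega,\qquad h(\lambda)=\omega/\sinh\omega .
\]
Here $\omega$ is imaginary if $\lambda<0$, and formulae at $\omega=0$ are read as limits. The function $r$ increases from $0$ to $\infty$, and $h$ decreases from $\pi/2$ to $0$. Also $r^2-h^2=\omega^2$ and $h\le Ce^{-r/2}$. For $u>0$ define
\begin{equation}\label{E}
n_*=ur(\lambda),\qquad\rho=\tfrac12uh(\lambda),\qquad E_\lambda(n,u)=(u+n_*)^{1/2}e^{u\lambda-n_*}\rho^{\,n}.
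\end{equation}
The next theorem says that $E_\lambda$, which is geometric in $n$, dominates $A$ and is comparable to it near $n_*$.

\begin{thm}\label{thm:bounds}
Let $n>-1$, $u>0$, $\lambda\ge-\pi^2/8$ and $\Delta=n-n_*$. Write $A=A(n+1,4/u)$.

(a) If $u\ge1$, or if $n\ge1$ and $n_*\ge1/2$, then
\[
c\,e^{-C\Delta^2/u}E_\lambda(n,u)\le A\le C\,E_\lambda(n,u).
\]

(b) One can compute a number $\widehat A$ with $A\le\widehat A\le CA$, and generate an event of probability $A/\widehat A$. If $n\ge1$ one can also compute $\lambda'$ with $|n-ur(\lambda')|\le\frac12\min(1,u)$. The expected cost is $O(\log\log(3+u))$. If $\lambda$ is supplied as a starting value it is $O(1+\Delta^2/u)$.

(c) If $u\ge1$, a value of $\lambda$ with
\begin{equation}\label{setup}
\Big|\,n_*-\sum_i(\theta_i^2+4\rho^2x_iz_i)^{1/2}\Big|\le\sqrt u
\end{equation}
can be computed at cost $O(K\log\log(3+u))$.
\end{thm}

Under the hypotheses of (a), and with $C$ large enough, an event of probability $A/(CE_\lambda)$ can therefore be generated at expected cost $O(1+\Delta^2/u)$. It is the intersection of independent events of probabilities $\widehat A/(CE_\lambda)$ and $A/\widehat A$.

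\subsection{Simulating neutral Wright-Fisher bridges}\label{s:neutral}
Steps 3 and 4 of Theorem \ref{thm:gen} cost $O(K)$. Steps 1 and 2 are each divided into two cases. Put $u=4/T$, and note that $\sum_i\sqrt{x_iz_i}\le1$.

\subsubsection*{1. The vector $\bm b$ when $u\ge K^2$}
First find $\lambda$ satisfying (\ref{setup}). If $u\ge\theta^2$, take $\omega=\mathrm i\varphi$ with $\varphi=\arccos\sum_i\sqrt{x_iz_i}$. Then $n_*=2\rho\sum_i\sqrt{x_iz_i}$, and the left side of (\ref{setup}) is at most $\theta\le\sqrt u$. If $u<\theta^2$, use Theorem \ref{thm:bounds}(c). In both cases this set-up costs $O(K\log\log(3+\theta))$.

Propose independent Bessel variables $b_i$ with parameters $a=\theta_i$ and $W_i=\rho^2x_iz_i$. With $n=\theta-1+2|\bm b|$, accept with probability $A(n+1,T)/(CE_\lambda(n,u))$. As $E_\lambda(n,u)$ is proportional to $\rho^{2|\bm b|}$, the accepted vector has the required law.

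We now bound $\E\Delta^2$ under the proposal. The generating function of $b_i$ is entire of order at most $1/2$. Its zeros are negative, because the Bessel function $J_{a-1}$ has only real zeros for $a>0$. Hence $b_i$ is a sum of independent Bernoulli variables, and its variance is at most its mean $\bar b_i$. The recurrence for the masses gives $\E[b_i(b_i+\theta_i-1)]=W_i$, so
\[
\bar b_i(\bar b_i+\theta_i-1)\le W_i\le\bar b_i(\bar b_i+\theta_i).
\]
If $m_i\ge0$ solves $m_i(m_i+\theta_i)=W_i$, it follows that $m_i\le\bar b_i\le m_i+1$. Also $m_i\le\sqrt{W_i}$ and $\theta_i+2m_i=(\theta_i^2+4W_i)^{1/2}$. Since $\rho\le\pi u/4$, (\ref{setup}) gives
\[
\E\Delta^2\le4(K+\pi u/4)+(\sqrt u+2K+1)^2\le Cu.
\]
By Theorem \ref{thm:bounds}(a) and Jensen's inequality the acceptance probability is at least $c$. A trial has expected cost $O(K)$. The accepted law has density at most $1/c$ with respect to the proposal, so $\E\Delta^2\le Cu$ holds for the accepted vector too.

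\subsubsection*{2. The vector $\bm b$ when $u<K^2$}
The masses of $l=|\bm b|$ are proportional to $A(\theta+2l,T)e_l$, where
\[
e_l=\sum_{|\bm b|=l}\prod_i\frac{(x_iz_i)^{b_i}}{b_i!\,{\theta_i}_{(b_i)}}.
\]
If $|\bm b|>K$ then some $b_i\ge2$. The term for $\bm b$ is then at most $x_iz_i/2$ times the term with $b_i$ reduced by one. Since $\sum_ix_iz_i\le1$, we get $e_{l+1}\le e_l/2$ for $l\ge K$.

Let $l_0=\lceil CK^2\log(2K)\rceil$ with $C$ large, and consider the $\lambda$ for which $n_*=\theta+2l_0-1$. Then $r(\lambda)\ge l_0/K^2$, and $h\le Ce^{-r/2}$ gives $\rho\le1$. Theorem \ref{thm:bounds}(a) now gives $A(\theta+2l,T)\le CA(\theta+2l_0,T)$ for $l\ge l_0$. The weights of $l$ are therefore dominated by
\[
\widehat A(\theta+2l,T)e_l\quad(l\le l_0),\qquad C2^{l_0-l}\widehat A(\theta+2l_0,T)e_{l_0}\quad(l>l_0).
\]
The mass of this envelope is at most $C$ times that of the target. We sample $l$ from it by rejection, using Theorem \ref{thm:bounds}(b).

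The numbers $e_0,\dots,e_l$ are coefficients of a product of $K$ power series. They and the coefficients of the partial products cost $O(K(l+1)\log(l+2))$ by fast Fourier multiplication. Given $l$, the coordinates of $\bm b$ are drawn one at a time from these coefficients at cost $O(K(l+1))$. The total expected cost is $O(Kl_0\log l_0)=O(K^4)$.

\medskip
Both cases apply when $K=1$ and $x=z=1$. By (\ref{qA}), $b_1$ then has masses $q_l^\theta(T)$. Moreover $\omega=\theta/u$ makes the left side of (\ref{setup}) zero, so no equation has to be solved. Hence
\begin{equation}\label{Lfast}
\text{$L^\theta(T)$ can be sampled at expected cost $O(1)$ for all $\theta,T>0$.}
\end{equation}

\subsubsection*{3. The pair $(P,Q)$ when $\nu\ge2$}
Put $n=\nu-1\ge1$. By Theorem \ref{thm:bounds}(b) compute a new $\lambda$ with $|n-n_*|\le\frac12\min(1,u)$, so that $n_*\ge1/2$. If $u\ge K^2$, start from the value used in case 1; the expected cost is $O(1)$ because $\E\Delta^2\le Cu$ there. If $u<K^2$ the cost is $O(\log\log(3+K^2))$.

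Let $u_1=4/t$, $u_2=4/s$, $\omega_1=\omega t/T$, $\omega_2=\omega s/T$ and $\lambda_j=\omega_j^2/2$. Since $u_j\omega_j=u\omega$, the quantities (\ref{E}) for $(\lambda_j,u_j)$ are
\[
n_{*j}=u\omega\coth\omega_j,\qquad\rho_j=\frac{u\omega}{2\sinh\omega_j}.
\]
Define $\alpha_j=(n_{*j}-n_*)/2$ and $m_*=n_*+\alpha_1+\alpha_2$. The addition formula for $\sinh$ gives
\[
\alpha_1=\rho_1\frac{\sinh\omega_2}{\sinh\omega},\qquad\alpha_2=\rho_2\frac{\sinh\omega_1}{\sinh\omega},\qquad m_*=\frac{u\omega\sinh\omega}{2\sinh\omega_1\sinh\omega_2}.
\]
The ratios $\sinh\omega_j/\sinh\omega$ lie in $(0,1)$, also for imaginary $\omega$, since then $|\omega|\le\pi/2$. Therefore
\begin{equation}\label{alpha}
\alpha_jm_*=\rho_j^2,\qquad0<\alpha_j\le\pi u_j/4,\qquad n_{*j}\ge\tfrac12,\qquad m_*\ge\tfrac12 .
\end{equation}
With $m=n+P+Q$ put
\[
R_1=\frac{A(\nu+2P,t)}{E_{\lambda_1}(n+2P,u_1)},\quad R_2=\frac{A(\nu+2Q,s)}{E_{\lambda_2}(n+2Q,u_2)},\quad R_3=\frac{m_*^{m+1/2}e^{-m_*}}{\Gamma(m+1)}.
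\]
The first identity in (\ref{alpha}) turns (\ref{w}) into
\begin{equation}\label{wfac}
w_\nu(P,Q)=Z\,\frac{\alpha_1^P\alpha_2^Q}{P!\,Q!}\,R_1R_2R_3,\qquad Z=\frac{E_{\lambda_1}(n,u_1)E_{\lambda_2}(n,u_2)e^{m_*}}{m_*^{n+1/2}}.
\end{equation}

Theorem \ref{thm:bounds}(a) applies to $R_1$ and $R_2$, with
\[
\Delta_1=n-n_*+2(P-\alpha_1),\qquad\Delta_2=n-n_*+2(Q-\alpha_2).
\]
Let $\Delta_3=m-m_*=n-n_*+(P-\alpha_1)+(Q-\alpha_2)$. Since $m\ge1$, Stirling's formula gives
\[
R_3\asymp(m_*/m)^{1/2}e^{-I},\qquad I=m\log(m/m_*)-m+m_*\in[0,\Delta_3^2/m_*].
\]
If $m<m_*/2$ then $I\ge cm_*$, so $R_3\le C$ in all cases. Also $\log(m/m_*)\le|\Delta_3|/m_*\le1+\Delta_3^2/m_*$. Consequently
\[
c\exp\Big\{-C\Big(\frac{\Delta_1^2}{u_1}+\frac{\Delta_2^2}{u_2}+\frac{\Delta_3^2}{m_*}\Big)\Big\}\le R_1R_2R_3\le C.
\]

Propose independent Poisson variables $P,Q$ with means $\alpha_1,\alpha_2$, and accept with probability $R_1R_2R_3/C$. This is exact by (\ref{wfac}). The proposal satisfies
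\begin{equation}\label{second}
\E(P-\alpha_1)^2\le2\alpha_1,\qquad\E(Q-\alpha_2)^2\le2\alpha_2.
\end{equation}
From (\ref{alpha}), (\ref{second}) and $u\le u_j$ we obtain $\E\Delta_j^2\le Cu_j$ for $j=1,2$, and $\E\Delta_3^2\le Cm_*$. So a trial has expected cost $O(1)$, and by Jensen's inequality it is accepted with probability at least $c$.

\subsubsection*{4. The pair $(P,Q)$ when $\nu<2$}
We use three envelopes. For pairs with both entries positive, note that
\[
w_\nu(P+1,Q+1)=\frac{w_{\nu+2}(P,Q)}{(P+1)(Q+1)},\qquad P,Q\ge0.
\]
Apply case 3 to $\nu+2$, with proposal masses proportional to $\alpha_1^P/(P+1)!$ and $\alpha_2^Q/(Q+1)!$. The first of these is the law of a Poisson variable with random mean $\alpha_1-\zeta$, where $\zeta$ is a standard exponential variable conditioned to be less than $\alpha_1$. Since $\E\zeta^2\le\alpha_1\E\zeta\le\alpha_1$, and similarly for $Q$, (\ref{second}) still holds. So the acceptance probability is again at least $c$. The envelope has the explicit mass $CZ\prod_j(e^{\alpha_j}-1)/\alpha_j$.

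For pairs with $P=0$, (\ref{qA}) gives
\[
w_\nu(0,Q)=A(\nu,t)\,e^{-(\nu-1)^2s/8}\,q_Q^\nu(s).
\]
Replace $A(\nu,t)$ by $\widehat A(\nu,t)$ to obtain an envelope, and sample $Q$ by (\ref{Lfast}). Theorem \ref{thm:bounds}(b) costs $O(1)$ here: if $u_1\ge1$ supply $\lambda=-\pi^2/8$, for which $|\Delta|<1$, and otherwise use the first cost bound. Pairs with $Q=0$ are treated symmetrically, except that $(0,0)$ is rejected because it has been counted already.

Each envelope has a known mass which is at most $CA(\nu,T)$. Rejection from their sum therefore has expected cost $O(1)$. The four cases together prove the next theorem.

\begin{thm}\label{thm:neutral}
For all $K$, all mutation rates, all $x,z$ in the closed simplex and all $0<t<T$, the algorithm above returns an exact sample of the neutral bridge value $X^{x,z,[0,T]}(t)$ and of its lineage counts $\bm j,\bm k$. Its expected cost is at most
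\[
C\big(K^4+K\log\log(3+\theta)\big),
\]
where $C$ is an absolute constant. The second term is a deterministic set-up cost. If $T\le4/K^2$, then $K^4$ may be replaced by $K$.
\end{thm}

A $(0,0)$ bridge with no mutation towards the first allele has $K=2$, $x=z=(0,1)$ and, after the replacement of zero rates, $\theta_1=2$. The choice $\omega=\theta_2/u$ makes the left side of (\ref{setup}) equal to $2$, which is at most $\sqrt u$ in case 1. The set-up then costs $O(1)$.

\begin{cor}\label{cor:00}
In the neutral two-allele model with $\theta_1=0$ and $\theta_2\ge0$, the value $X^{0,0,[0,T]}(t)$ and its two lineage counts can be sampled exactly at an expected cost bounded by an absolute constant, independent of $\theta_2$, $t$ and $T$.
\end{cor}

A comparison of death rates shows that $L^0(t)$ has the law of $1+L^2(t)$. So (\ref{Lfast}) and (\ref{mix}) also cover the unconditioned process.

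\begin{cor}\label{cor:L}
Uniformly in $t>0$ and in the mutation rates, $L^\theta(t)$ can be sampled exactly at expected cost $O(1)$, and the neutral transition function at expected cost $O(K)$.
\end{cor}

\subsection{Simulating Wright-Fisher bridges with selection}\label{s:sel}
In this section constants may depend on $K$ and on the degree of $S$. Let $\|S\|$ be the sum of the absolute values of the coefficients of $S$, and put
\begin{equation}\label{N}
N=2+\theta+\|S\|+\log^+(1/\theta_{\min}).
\end{equation}
After adding a constant to the polynomial $V$ of Section \ref{s:gir}, we have $0\le V\le M$ on the simplex. Here $M\in[1,N^C]$ is read off from the coefficients. Put $\tau=1/M$.

Let $k_v(x,y)$ be $p_v(x,y)$ times the expectation of $\exp\{-\int_0^vV\}$ under the neutral bridge from $x$ to $y$. This is the symmetric kernel of the semigroup ${\cal U}_v=e^{v({\cal L}_0-V)}$ on $L^2({\cal D}_{\bm\theta})$, and
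\begin{equation}\label{sand}
e^{-Mv}p_v\le k_v\le p_v.
\end{equation}
Let $g_v(x,\cdot)$ be $k_v(x,\cdot)$ normalized to be a probability density with respect to ${\cal D}_{\bm\theta}$. The bridge value has law proportional to $g_t(x,y)g_s(z,y){\cal D}_{\bm\theta}(dy)$.

We shall approximate $g_v$ by polynomials for $v\ge2\tau$, and use Theorem \ref{thm:neutral} over shorter times. The approximation is a truncation in the neutral eigenbasis, as in \citet{SS}. What is needed here is a bound on its \emph{relative} error which is uniform in time.

\subsubsection*{1. Bounds on the kernels}
For $v\le4$ and $u=4/v$, Theorem \ref{thm:bounds}(a) with $\lambda=0$ gives
\begin{equation}\label{A0}
A(\theta+2l,v)\le Cu^{1/2}e^{-u}(u/2)^{\theta-1+2l}.
\end{equation}
Since $a_{(b)}\ge a\,(b-1)!$ for $b\ge1$, we have $\sum_bW^b/(b!\,a_{(b)})\le(1+W/a)e^{2\sqrt W}$. Use this in (\ref{kernel}) with $W=u^2x_iy_i/4$. The product of the exponentials is at most $e^u$, and so
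\begin{equation}\label{psup}
\sup_{x,y}p_v(x,y)\le(2+1/v)^{N^C},\qquad0<v\le4.
\end{equation}
Theorem \ref{thm:bounds}(a) with $\lambda=-\pi^2/8$ gives $p_v\ge q_0^\theta(v)\ge e^{-N^C}$ for $\tau\le v\le2\tau$. Hence, with $B=N^C$,
\[
e^{-B}\le k_v\le e^B,\qquad\tau\le v\le2\tau .
\]
By the semigroup property $k_v(x,y)\le e^{2B}k_v(x,y')$ for all $v\ge\tau$. By symmetry it follows that
\begin{equation}\label{klow}
\inf k_v\ge e^{-4B}\sup k_v\ge e^{-4B}\|{\cal U}_v\|,\qquad v\ge\tau.
\end{equation}

\subsubsection*{2. One time step}
Let $\delta\in[\tau,2\tau]$ and $d=\max(1,\deg V)$. Let $H_k$ be the space of orthogonal polynomials of degree $k$ for ${\cal D}_{\bm\theta}$. On $H_k$ the operator ${\cal L}_0$ equals $-\mu_k$ \citep{G79}. Multiplication by $V$ raises degrees by at most $d$ and is symmetric, so it maps $H_k$ into $\bigoplus_{|j-k|\le d}H_j$. Let $\Pi$ be the orthogonal projection onto the polynomials of degree at most $D$, where $D\ge32M$, and put
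\[
{\cal R}=\exp\{\delta\,\Pi({\cal L}_0-V)\Pi\}\,\Pi .
\]

Expand ${\cal U}_\delta$ and ${\cal R}$ in their Dyson series in $V$ and $\Pi V\Pi$ respectively. The terms of order $j$ have norm at most $2^j/j!$. Let $f\in H_k$ have norm one. If $k\le D/2$, the two series applied to $f$ agree in all orders $j\le D/(2d)$. If $k>D/2$, the terms of order $j\le k/(2d)$ in either series involve only degrees at least $k/2$. Their norms then have the further factor $\exp(-\delta\mu_{\lceil k/2\rceil})\le\exp(-k^2/(16M))\le e^{-k}$. In both cases
\begin{equation}\label{dyson}
\|({\cal U}_\delta-{\cal R})f\|\le Ce^{-c\max(k,D)}.
\end{equation}

Let $\phi_{k,x}\in H_k$ represent evaluation at $x$ on $H_k$, so that $p_v(x,\cdot)=\sum_ke^{-\mu_kv}\phi_{k,x}$. Taking $v=(k+\theta+1)^{-2}$ in (\ref{psup}) gives $\|\phi_{k,x}\|\le(k+2)^{N^C}$. By (\ref{sand}), ${\cal U}_\delta p_v(x,\cdot)$ is within a factor $e^{Mv}$ of ${\cal U}_vk_\delta(x,\cdot)$, which tends to $k_\delta(x,\cdot)$ in $L^2$ as $v\to0$. Dominated convergence, justified by (\ref{dyson}), gives $k_\delta(x,\cdot)=\sum_k{\cal U}_\delta\phi_{k,x}$.

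Put $\phi_x=\sum_{k\le D}\phi_{k,x}$ and sum (\ref{dyson}) over $k$. For $\eta\in(0,1)$ and $D=\lceil(N+\log(1/\eta))^C\rceil$ we obtain
\begin{equation}\label{onestep}
\|{\cal U}_\delta-{\cal R}\|\le\eta,\qquad\sup_x\|k_\delta(x,\cdot)-{\cal R}\phi_x\|\le\eta.
\end{equation}
The operator $\Pi({\cal L}_0-V)\Pi$ is a matrix of dimension $O(D^{K-1})$ and norm at most $D^C$. Its entries in an orthonormal basis are computed exactly from Dirichlet moments. We replace the exponential in ${\cal R}$ by its Taylor polynomial of degree $D^C$. Then (\ref{onestep}) holds with $2\eta$, and ${\cal R}$ costs $D^C$ operations.

\subsubsection*{3. Arbitrarily long times}
Any $v\ge2\tau$ can be written as $m\delta$, with $\delta\in[\tau,2\tau]$ and $m\ge2$ a power of two. Then
\[
k_v(x,y)=\langle k_\delta(x,\cdot),{\cal U}_\delta^{m-2}k_\delta(y,\cdot)\rangle .
\]
The kernel of ${\cal R}^m$ is the polynomial $\widetilde k_v(x,y)=\langle{\cal R}\phi_x,{\cal R}^{m-2}{\cal R}\phi_y\rangle$, and is found by $\log_2m$ matrix squarings. We have $\|{\cal U}_\delta\|\ge e^{-2}$, and $\|{\cal U}_\delta\|^m=\|{\cal U}_v\|$ by self-adjointness. If $m\eta\le1$, a telescoping sum with (\ref{onestep}) and (\ref{klow}) gives
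\begin{equation}\label{rel}
|\widetilde k_v-k_v|\le Ce^{2B}m\eta\,\|{\cal U}_v\|\le Ce^{6B}m\eta\,k_v .
\end{equation}
In particular $k_v$ is continuous. Since $M$ may be enlarged, this holds for every $v>0$, and bridges with boundary endpoints are indeed limits of interior ones.

It remains to bound $m$. We use the theorem of \citet{B57}: a positive linear map whose image has diameter at most $4B$ in Hilbert's projective metric contracts that metric by the factor $\tanh B$. This applies to ${\cal U}_\tau$, and $\tanh B\le1-e^{-2B}$. Hence
\[
\sup_y\Big|\log\frac{g_v(x,y)}{g_{v'}(x,y)}\Big|\le4B(1-e^{-2B})^j,\qquad v,v'\ge(j+1)\tau .
\]
For relative accuracy $\epsilon$ we may thus replace $v$ by $\min(v,(j+1)\tau)$, with $j=\lceil e^{2B}\log(CB/\epsilon)\rceil$. Then $\log m$, and the value of $\log(1/\eta)$ needed in (\ref{rel}), are polynomial in $N$ and $\log(1/\epsilon)$. Normalizing $\widetilde k_v(x,\cdot)$ proves the following.

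\begin{quote}
$(*)$ For all $x$, $v\ge2\tau$ and $\epsilon\in(0,1/2]$, a polynomial which approximates $g_v(x,\cdot)$ everywhere on the simplex with relative error at most $\epsilon$ can be computed in $(N+\log(1/\epsilon))^C$ operations.
\end{quote}

\subsubsection*{4. The sampler}
Suppose first that $t,s\ge3\tau$. By (\ref{sand}) and (\ref{kernel}), $g_t(x,y)$ is within a factor $e$ of
\[
\int g_{t-\tau}(x,y')p_\tau(y',y)\,{\cal D}_{\bm\theta}(dy')=\sum_{\bm b}\beta_{\bm b}\,y^{\bm b}.
\]
Each $\beta_{\bm b}$ is the product of an explicit positive number, of $A(\theta+2|\bm b|,\tau)$ and of a moment of $g_{t-\tau}(x,\cdot)$. In particular $\beta_{\bm0}=q_0^\theta(\tau)\ge e^{-N^C}$. By (\ref{A0}), the bound ${\theta_i}_{(b_i)}\ge\min(1,\theta_{\min})$ and the multinomial theorem, the terms with $|\bm b|=l$ sum to at most $e^{N^C}(2M)^{2l}/l!$. So the terms beyond some degree $N^C$ contribute at most $\beta_{\bm0}$.

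Discard those terms, and compute the other coefficients within a constant factor by $(*)$ and Theorem \ref{thm:bounds}(b). The result is a polynomial $G_1\asymp g_t(x,\cdot)$ with non-negative coefficients. Construct $G_2\asymp g_s(z,\cdot)$ in the same way. After normalization, $G_1G_2\,d{\cal D}_{\bm\theta}$ is an explicit mixture of at most $N^C$ Dirichlet distributions. Propose $Y$ from it, and accept if an independent uniform variable is less than
\[
\frac{g_t(x,Y)g_s(z,Y)}{C\,G_1(Y)G_2(Y)}\in[c,1].
\]
The comparison is decided exactly by the series method, using $(*)$ with $\epsilon=2^{-j}$ for $j=1,2,\dots$. It is still undecided after stage $j$ with probability $O(2^{-j})$. The expected cost is therefore $O(\sum_j2^{-j}(N+j)^C)$, which is polynomial in $N$.

Suppose next that $T\le6\tau$. Here we use the Poisson rejection method of \citet{BPR} and \citet{JS}. Draw a Poisson process $\{v_j\}$ of rate $M$ on $(0,T)$. Sample the neutral bridge at these times and at $t$, by Theorem \ref{thm:neutral} and the Markov property. Accept with probability $\prod_j(1-V(X(v_j))/M)$. Given the path, the acceptance probability is $\exp\{-\int_0^TV\}\ge e^{-6}$. The method is thus exact, and it uses a bounded expected number of neutral draws.

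Finally suppose that $T>6\tau$ and $t<3\tau$. Sample the bridge at time $3\tau$ by the first method. Then sample at time $t$ in the resulting bridge on $[0,3\tau]$ by the second. The case $s<3\tau$ is symmetric. This completes the proof of the following result.

\begin{thm}\label{thm:sel}
Consider the diffusion (\ref{gen}) with arbitrary mutation rates and a polynomial $S$, and let $N$ be given by (\ref{N}). For all $x,z$ in the closed simplex and all $0<t<T$, the bridge value $X^{x,z,[0,T]}(t)$ can be sampled exactly at expected cost at most $N^C$. The constant $C$ depends only on $K$ and on the degree of $S$. In particular it is an absolute constant for two alleles with genic or diploid selection.
\end{thm}

The bounds are uniform in the endpoints and the times, so they can be iterated by the Markov property.

\begin{cor}
A bridge can be sampled exactly at any $J$ times, however spaced, at an expected cost at most $J$ times the bound in Theorem \ref{thm:neutral} or Theorem \ref{thm:sel}.
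\end{cor}

\subsection*{Appendix: Proof of Theorem \ref{thm:bounds}}
We identify $A$ with a log-concave density and tilt it exponentially, as in the saddlepoint method of \citet{Da54}. Closely related integral representations of $q_l^\theta(t)$ were found by \citet{G06} and \citet{Z19}. Zhou deduced a local limit theorem for fixed $\theta$.

\subsubsection*{1. Solving for $\lambda$}
The expansions
\[
r=1+\sum_{k\ge1}\frac{4\lambda}{2\lambda+k^2\pi^2},\qquad h=\prod_{k\ge1}\Big(1+\frac{2\lambda}{k^2\pi^2}\Big)^{-1}
\]
show that $r$ and $h$ are analytic on $\lambda\ge-\pi^2/8$, with $dr/d\lambda>0$ and $dh/d\lambda<0$. Write $\lambda=\xi+\xi^2/2-\pi^2/8$ with $\xi\ge0$, and let dots denote derivatives in $\xi$. As $\xi\to\infty$ we have $\omega-\xi\to1$, $\dot\omega\to1$ and $\ddot\omega\to0$. The formulae for $r$ and $h$ at large $\omega$, and compactness elsewhere, give
\[
|r-\xi|\le C,\qquad\dot r\asymp1,\qquad|\ddot r|\le C,\qquad|\dot h|+|\ddot h|\le Ch .
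\]
In particular $dr/d\lambda\asymp1/(1+r)$.

Let $G$ be a function on $[0,\infty)$ with $G(0)\le0$, $\dot G\asymp1$ and $|\ddot G|\le C$. From a point where $|G|\le C$, a bounded number of bisections makes $|G|$ smaller than any given constant. After that, each Newton step, projected onto $[0,\infty)$, replaces $|G|$ by at most $C|G|^2$. So $|G|\le\epsilon$ is reached in $O(\log\log(3+1/\epsilon))$ steps.

For part (c) take
\[
G=r-\sum_i\big((\theta_i/u)^2+x_iz_ih^2\big)^{1/2}.
\]
The $i$th summand is non-increasing, and its first two derivatives are at most $C\sqrt{x_iz_i}$ in absolute value. So $G$ satisfies the conditions above, and $|G|\le C$ at $\xi=\theta/u$. Taking $\epsilon=u^{-1/2}$ proves (c).

For $n\ge1$ take $G=r-n/u$, start at $\xi=n/u$, and let $\epsilon=c_0/(1+u)$ with a small constant $c_0\le1/2$. At cost $O(\log\log(3+u))$ this gives $\lambda'$ with
\begin{equation}\label{root}
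|n-ur(\lambda')|\le c_0\min(1,u).
\end{equation}
Now suppose that $\lambda$ is supplied. If $u$ is large and $|\Delta|\le u^{3/4}$, three Newton steps from $\lambda$ reduce $|G|$ from $u^{-1/4}$ to $O(u^{-2})$, which suffices. In the remaining cases $\log\log(3+u)=O(1+\Delta^2/u)$. So the cost is $O(1+\Delta^2/u)$.

\subsubsection*{2. The size of $A$ when $n\ge1$}
Let $a_k=\pi^2(k-\frac12)^2/2$, and let $\Gamma_1,\Gamma_2,\dots$ be independent Gamma$(n,1)$ variables. The sum $\sum_k\Gamma_k/a_k$ has Laplace transform $(\cosh\sqrt{2\lambda})^{-n}$, and its density is \citep{BPY}
\[
f_n(u)=\frac{2^n}{\Gamma(n)\sqrt{2\pi u^3}}\sum_{j\ge0}(-1)^j\frac{(n+2j)\Gamma(n+j)}{j!}e^{-(n+2j)^2/(2u)} .
\]
For $\lambda>-\pi^2/8$ the tilted density $f_{n,\lambda}(u)=(\cosh\omega)^ne^{-\lambda u}f_n(u)$ is that of $\sum_k\Gamma_k/(a_k+\lambda)$. Comparison with (\ref{Aseries}) gives
\begin{equation}\label{tilt}
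A(n+1,4/u)=\Gamma(n)\sqrt{2\pi u^3}\,(2\cosh\omega)^{-n}e^{\lambda u}f_{n,\lambda}(u).
\end{equation}
The tilted law has mean $n/r$ and variance
\[
\sigma^2=n\sum_k(a_k+\lambda)^{-2}=\frac n{r^2}\frac{dr}{d\lambda}\asymp\frac{n}{r^2(1+r)}.
\]
It is log-concave for $n\ge1$, being a limit of convolutions of log-concave laws. A log-concave density with variance $\sigma^2$ is at most $1/\sigma$ everywhere, and at least $1/(16\sigma)$ within distance $\sigma/9$ of its mean \citep[Lemma 5.5 and Theorem 5.14]{LV}.

Choose $\lambda$ with $r=n/u$, so that $f_{n,\lambda}(u)\asymp1/\sigma$. Substitute Stirling's formula and $\cosh\omega=r/h$ in (\ref{tilt}). With $n^+=\max(n,0)$ the result is
\begin{equation}\label{sharp}
A(n+1,4/u)\asymp(u+n^+)^{1/2}\,u^n\,e^{uF(n/u)},\qquad F(r)=\lambda-r+r\log(h/2).
\end{equation}
In $F$ we regard $\lambda$ and $h$ as functions of $r\ge0$. Direct differentiation gives $d\lambda-dr+r\,d\log h=0$, so $F'(r)=\log(h/2)$. The function $F''=d\log h/dr$ is continuous and negative on $[0,\infty)$, and tends to $-1$ at infinity. Therefore
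\begin{equation}\label{concave}
-C\le F''\le-c .
\end{equation}
Note that $F(0)=-\pi^2/8$. Extend $F$ to $r<0$ by its quadratic Taylor polynomial at $0$, so that (\ref{concave}) holds on the whole line.

\subsubsection*{3. Part (b) when $n\ge2$}
Use (\ref{tilt}) with $\lambda=\lambda'$ from (\ref{root}). Then $r^2\sigma^2\asymp nu/(n+u)\ge\frac12\min(1,u)$. So $|u-n/r|\le\sigma/9$ if $c_0$ is small enough, and
\[
g:=\sqrt2\,\sigma f_{n,\lambda}(u)\ge\sqrt2/16 .
\]
The characteristic function $\chi$ of $f_{n,\lambda}$ satisfies
\[
|\chi(y)|=\prod_k\Big(1+\frac{y^2}{(a_k+\lambda)^2}\Big)^{-n/2}\le\Big(1+\frac{\sigma^2y^2}n\Big)^{-n/2}\le\frac1{1+\sigma^2y^2/2}.
\]
It is elementary. Indeed, for $y\ne0$ let $\zeta$ be the square root of $2(\lambda-\mathrm iy)$ with positive real part. Then, with the principal logarithm,
\[
\chi(y)=(2\cosh\omega)^n\exp\{-n\zeta-n\log(1+e^{-2\zeta})\}.
\]

Draw $Y$ from the Cauchy density proportional to $(1+\sigma^2y^2/2)^{-1}$, and put
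\[
W=(1+\sigma^2Y^2/2)\,\mathrm{Re}\big(e^{-\mathrm iYu}\chi(Y)\big)\in[-1,1].
\]
Fourier inversion gives $\E W=g$, and in particular $g\le1$. An event with conditional probability $(1-W)/2$ has probability $(1-g)/2$. Huber's theorem, with $\epsilon=1/16$, turns such events into one of probability $1-g$ at expected cost $O(1)$. Its complement has probability $g$. The number $\widehat A=A/g$ is explicit by (\ref{tilt}). This proves (b) for $n\ge2$.

\subsubsection*{4. The range $-1<n<2$}
Write $\nu=n+1$ and $t=4/u$, and put
\[
a(\nu,t)=\begin{cases}u^{n+1/2}e^{-\pi^2u/8},&t\le4,\\ e^{-n^2t/8}\min(t,1/\nu),&t>4.\end{cases}
\]
We claim that for $0<\nu<5$ we have $A\asymp a$, and that an event of probability $A/(Ca)$ can be generated at expected cost $O(1)$.

Let $3\le\nu<5$. For $t\le4$ the estimate follows from (\ref{sharp}), since $uF(n/u)=-\pi^2u/8+O(1)$. For $t>4$ it follows from (\ref{Aq0}) and $q_0^\nu(t)\ge q_0^3(4)>0$, which holds because the death rates increase with $\nu$. The event comes from step 3. Solving (\ref{root}) costs $O(1)$, since we may supply $\lambda=-\pi^2/8$ when $u\ge1$.

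We now pass from $\nu+2$ to $\nu$, first for $1\le\nu<3$ and then for $0<\nu<1$. The forward equation $dq_0^\nu/dt=(\nu/2)q_1^\nu$ and (\ref{qA}) give
\begin{equation}\label{forward}
A(\nu,t)=\frac12\int_0^te^{-n^2(t-v)/8}A(\nu+2,v)\,dv .
\end{equation}
If $t\le4$, substitute $4/v=u+y$. The integrand in $y\in(0,\infty)$ is comparable to
\[
a(\nu,t)(1+y/u)^{n+1/2}e^{-\pi^2y/8}.
\]
This is at most $Ca(\nu,t)e^{-y}$, and it is at least $c\,a(\nu,t)$ for $y\le1$. If $t>4$, the integrand in (\ref{forward}) is at most $Ce^{-n^2t/8}e^{-\nu v/2}$, and is comparable to this for $v\ge1$. In both cases $A\asymp a$.

In both cases, too, the integrand is at most $Ca(\nu,t)$ times an exponential or truncated exponential density. Draw the integration variable from that density. Then generate an event whose conditional probability is the ratio of the integrand to this bound, which is possible by the claim for $\nu+2$. The event has probability $A/(Ca)$. This proves the claim and completes (b).

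The claim also shows that (\ref{sharp}) holds for $-1<n<1$ when $u\ge1$.

\subsubsection*{5. Part (a)}
Under either hypothesis of (a), (\ref{sharp}) now holds. Put $r_*=r(\lambda)=n_*/u$. The formulae for $F$ and $F'$ show that
\[
E_\lambda(n,u)=(u+n_*)^{1/2}\,u^n\exp\big\{u\big[F(r_*)+F'(r_*)(n/u-r_*)\big]\big\}.
\]
By (\ref{concave}) and Taylor's theorem,
\[
\frac{A}{E_\lambda(n,u)}\asymp\Big(\frac{u+n^+}{u+n_*}\Big)^{1/2}e^{-\kappa\Delta^2/u}\qquad\text{for some }\kappa\in[c,C].
\]
Under either hypothesis $u+\min(n^+,n_*)\ge\sqrt u$. So the fraction in brackets and its reciprocal are both at most $1+|\Delta|/\sqrt u$. This factor is absorbed by the Gaussian one, and (a) follows.\hfill$\square$

\begin{thebibliography}{99}
\bibitem[Beskos et al.(2006)]{BPR} Beskos, A., Papaspiliopoulos, O., Roberts, G.O. (2006). Retrospective exact simulation of diffusion sample paths with applications. \emph{Bernoulli} 12, 1077--1098.
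\bibitem[Biane et al.(2001)]{BPY} Biane, P., Pitman, J., Yor, M. (2001). Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions. \emph{Bull. Amer. Math. Soc.} 38, 435--465.
\bibitem[Birkhoff(1957)]{B57} Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85, 219--227.
\bibitem[Blanchet et al.(2026)]{BJL} Blanchet, J., Jin, J., Liu, H. (2026). Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.
\bibitem[Daniels(1954)]{Da54} Daniels, H.E. (1954). Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} 25, 631--650.
\bibitem[Devroye(1986)]{D86} Devroye, L. (1986). \emph{Non-Uniform Random Variate Generation}. Springer.
\bibitem[Devroye(2002)]{D02} Devroye, L. (2002). Simulating Bessel random variables. \emph{Statist. Probab. Lett.} 57, 249--257.
\bibitem[Ethier and Griffiths(1993)]{EG} Ethier, S.N., Griffiths, R.C. (1993). The transition function of a Fleming-Viot process. \emph{Ann. Probab.} 21, 1571--1590.
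\bibitem[Garc\'ia-Pareja et al.(2021)]{GHK} Garc\'ia-Pareja, C., Hult, H., Koski, T. (2021). Exact simulation of coupled Wright-Fisher diffusions. \emph{Adv. Appl. Probab.} 53, 923--950.
\bibitem[Griffiths(1979)]{G79} Griffiths, R.C. (1979). A transition density expansion for a multi-allele diffusion model. \emph{Adv. Appl. Probab.} 11, 310--325.
\bibitem[Griffiths(1980)]{G80} Griffiths, R.C. (1980). Lines of descent in the diffusion approximation of neutral Wright-Fisher models. \emph{Theor. Popul. Biol.} 17, 37--50.
\bibitem[Griffiths(2006)]{G06} Griffiths, R.C. (2006). Coalescent lineage distributions. \emph{Adv. Appl. Probab.} 38, 405--429.
\bibitem[Griffiths et al.(2018)]{GJS} Griffiths, R.C., Jenkins, P.A., Span\`o, D. (2018). Wright-Fisher diffusion bridges. \emph{Theor. Popul. Biol.} 122, 67--77. arXiv:1703.00208.
\bibitem[Huber(2016)]{H16} Huber, M. (2016). Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25, 577--591. arXiv:1308.1562.
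\bibitem[Jenkins and Span\`o(2017)]{JS} Jenkins, P.A., Span\`o, D. (2017). Exact simulation of the Wright-Fisher diffusion. \emph{Ann. Appl. Probab.} 27, 1478--1509.
\bibitem[Lov\'asz and Vempala(2007)]{LV} Lov\'asz, L., Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.
\bibitem[Pitman and Yor(1982)]{PY} Pitman, J., Yor, M. (1982). A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59, 425--457.
\bibitem[Sant et al.(2023)]{EWF} Sant, J., Jenkins, P.A., Koskela, J., Span\`o, D. (2023). EWF: simulating exact paths of the Wright-Fisher diffusion. \emph{Bioinformatics} 39, btad017.
\bibitem[Sant et al.(2026)]{SJR} Sant, J., Jenkins, P.A., Ruggiero, M. (2026). A tractable transition function for the Wright-Fisher diffusion with selection via gamma duality. arXiv:2611.08623.
\bibitem[Schraiber et al.(2013)]{SGE} Schraiber, J.G., Griffiths, R.C., Evans, S.N. (2013). Analysis and rejection sampling of Wright-Fisher diffusion bridges. \emph{Theor. Popul. Biol.} 89, 64--74.
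\bibitem[Song and Steinr\"ucken(2012)]{SS} Song, Y.S., Steinr\"ucken, M. (2012). A simple method for finding explicit analytic transition densities of diffusion processes with general diploid selection. \emph{Genetics} 190, 1117--1129.
\bibitem[Tavar\'e(1984)]{T84} Tavar\'e, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theor. Popul. Biol.} 26, 119--164.
\bibitem[Zhou(2019)]{Z19} Zhou, Y. (2019). Integral representation of probabilities in Kingman coalescent. arXiv:1908.01474.
\end{thebibliography}
\end{document}
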